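# Consumer Entry and the Coase Conjecture with General Demand

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks whether the Coase conjecture holds in the stationary equilibria of a durable-goods monopoly that new consumers enter every period. Sobel (1991) proved that it does with two valuations. We extend this to every distribution with an atom at its lowest valuation, and so to any finite number of valuations. With a continuum of valuations the conjecture is false, even when all of them exceed cost. For every regular continuous demand curve that gives the seller static market power, we construct stationary equilibria with price cycles whose peaks and average profit stay bounded away from the lowest valuation as periods shrink. The same construction also yields Coasian stationary equilibria.

## 1 Introduction

This paper examines a durable-goods monopolist who cannot commit to future prices and who meets a new cohort of forward-looking consumers every period. Coase (1972) conjectured that frequent price revisions eliminate such a seller's market power. Without entry, Fudenberg, Levine, and Tirole (1985) and Gul, Sonnenschein, and Wilson (1986) confirmed this for a broad class of demand curves whose lowest valuation exceeds cost. With entry, Sobel (1991) showed that subgame perfection permits almost any feasible profit, but that stationary equilibria are Coasian. His model, like that of Conlisk, Gerstner, and Sobel (1984), has two valuations. With general demand, the state is an entire distribution of waiting consumers, and we know of no earlier result that decides the conjecture or establishes that a stationary equilibrium exists.

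We show that the answer depends on the bottom of the demand curve. If the lowest valuation has positive mass, every stationary equilibrium is Coasian (Theorem 1). If demand is continuous and regular, stationary equilibria exist and some are not Coasian (Theorem 2). The second result covers every linear demand curve with a positive lowest valuation below the static monopoly price.

Both results rest on the seller's option to clear the market. In a stationary equilibrium, its value is a single number that does not depend on the consumers it removes. A node at which she clears, or mixes between clearing and another action, can therefore be treated as terminal even though the game has cycles. With an atom, the lowest consumers accumulate until they force a clearing, and high prices unravel from that date. Without one, the seller can hold sales that leave a sliver of consumers behind. The sliver records her past conduct and never grows enough to force a clearing.

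Our arguments draw on several earlier ones. Abbring, Campbell, Tilly, and Yang (2018) and Abbring, Campbell, and Yang (2026) treat nodes at which firms mix between exit and survival as terminal. We use that device with clearing in place of exit. The role of accumulating low valuations comes from Conlisk, Gerstner, and Sobel (1984) and Sobel (1991). Induction on the residual demand curve comes from Fudenberg, Levine, and Tirole (1985) and Gul, Sonnenschein, and Wilson (1986); Whitmeyer (2026) uses a related recursion for many goods without entry. Ausubel and Deneckere (1989) introduced reversion to Coasian play as a threat, in nonstationary equilibria of a market without entry whose lowest valuation does not exceed cost.

Stationary equilibria are already known to violate the conjecture when the good depreciates (Karp, 1996; Deneckere and Liang, 2008). Our good is perfectly durable. With stochastic costs, Ortner (2017) finds the reverse of our contrast: market power survives with discrete valuations but not with a continuum. Board (2008) and Garrett (2016) allow entry with general demand but assume commitment.

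Section 2 presents the game. Section 3 proves the conjecture for distributions with an atom at the bottom. Section 4 constructs equilibria for continuous demand, and Section 5 concludes. The Appendix proves the lemmas.

## 2 The Monopoly Game

Time is discrete, production is costless, and all players discount with $\delta\in(0,1)$. Write $\eta=1-\delta$. Valuations have a distribution $F$ with bounded support. The lowest valuation is positive, and we normalize it to $1$. The highest is $1+W$, with $W>0$. The market starts empty, and each period has three stages.

1. A unit mass of consumers enters, with valuations distributed according to $F$. Together with those still waiting, they form the *stock*.
2. The seller posts a price $p\ge0$. We call $z=p-1$ the *premium*.
3. Each consumer either buys one unit, receives $v-p$, and leaves, or waits. Those who wait form the *residual*. The market *clears* if the residual is empty.

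Players observe past prices and the current and past stocks. A single consumer does not affect the stock. As usual, we leave play unspecified after a joint deviation by a positive mass of consumers. Scaling all cohorts leaves incentives unchanged, so letting periods shrink amounts to letting $\delta\to1$.

**Definition 1.** *A* stationary equilibrium *is a subgame-perfect equilibrium in which each consumer's decision depends only on her valuation, the current price, and the current stock. A consumer who is indifferent at the price $1$ buys.*

This is the notion of Gul, Sonnenschein, and Wilson (1986) with the stock added as a state variable. The tie-breaking rule matters only if $F$ has an atom at $1$. In a stationary equilibrium, the seller's continuation profit $\Pi$ depends only on the stock.

It helps to measure profit net of one unit for every present and future consumer. If the stock has mass $\mu$, the seller's *excess value* is $S=\Pi-\mu-\delta/\eta$. If she sells the mass $y$ at the premium $z$ and leaves a residual of mass $R$, then
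$$S=zy-\eta R+\delta S', \tag{1}$$
where $S'$ is next period's excess value. We call $zy-\eta R$ the period's *flow*.

Let $S_0$ be the excess value when the stock contains only the new cohort. The seller's average profit per period is $1+\eta S_0$. Clearing at a zero premium is worth
$$A=\delta S_0$$
at every stock.

## 3 The Coase Conjecture with an Atom at the Bottom

**Assumption 1** (Atom at the Bottom). $F$ assigns mass $a>0$ to the valuation $1$.

**Lemma 1.** *Under Assumption 1, in any stationary equilibrium the seller never posts a price below $1$. The price $1$ clears the market, and no consumer with valuation $1$ buys at a higher price.*

The lemma implies $S\ge A$ at every history. In particular $S_0\ge\delta S_0$, so $A\ge0$.

**Theorem 1** (Coase Conjecture). *Under Assumption 1, there is a constant $C$, depending only on $a$ and $W$, with the following property. For every $\delta$, in every stationary equilibrium and after every history, no consumer pays more than $1+C\eta$. Average profit lies in $[1,1+C\eta]$.*

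*Proof.* Take a history $h$ just before a price is posted, and number periods from $h$ by $s=0,1,\dots$. Let $\tau\le\infty$ be the first period in which the market clears, and define the expected delay
$$D(h)=\mathbb E\sum_{s<\tau}\delta^s\le1/\eta.$$
The *age* $N(h)$ is the number of cohorts that have entered since the market last cleared, or since the start. The stock has mass at most $N(h)$, of which $aN(h)$ has valuation $1$.

A consumer who buys in period $t<\tau$ could instead wait and pay $1$ in period $\tau$. So whenever someone buys,
$$z_t\le W\left(1-\mathbb E_t\delta^{\tau-t}\right)=\eta W\,\mathbb E_t\sum_{t\le s<\tau}\delta^{s-t}, \tag{2}$$
where $\mathbb E_t$ conditions on the period $t$ price. Iterating (1) and using $S\ge A\ge0$ gives
$$\mathbb E\sum_{s<\tau}\delta^s(z_sy_s-\eta R_s)\ge A\left(1-\mathbb E\delta^\tau\right)\ge0.$$
Substitute (2), exchange the sums, and use $R_s\ge aN(h)$ for $s<\tau$. With $\kappa=a/W$ and cumulative sales $Y_s=y_0+\dots+y_s$, this yields
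$$\kappa N(h)D(h)\le\mathbb E\sum_{s<\tau}\delta^sY_s. \tag{3}$$

Let $\bar D_N$ be the supremum of $D$ over histories of age at least $N$. Fix an integer $k\ge2/\kappa$, and define $K_0=0$ and $K_j=4(1+K_{j-1})/\kappa$. We claim that
$$1+\bar D_{N+1}\le\kappa N/4\quad\Longrightarrow\quad\bar D_N\le K_k. \tag{4}$$

Say that $h$ is in class $j$ if $N(h)\ge N$ and its stock has mass at most $jN(h)/k$. Class $0$ is empty, and class $k$ contains every history of age at least $N$. Suppose that $D\le K_{j-1}$ on class $j-1$, and take $h$ in class $j$. Let $\nu$ be the first period $s<\tau$ that is followed by a history in class $j-1$, with $\nu=\infty$ if there is none.

For $s<\min\{\nu,\tau\}$ we have $R_s+1>(j-1)N(h)/k$, so $Y_s\le N(h)/k+s+1$. For all $s$ we have $Y_s\le N(h)+s$. Moreover,
$$\mathbb E\sum_{\nu\le s<\tau}\delta^s\le1+K_{j-1}$$
and
$$\mathbb E\sum_{s<\tau}(s+1)\delta^s=\mathbb E\sum_{t<\tau}\delta^t\sum_{t\le s<\tau}\delta^{s-t}\le(1+\bar D_{N+1})D(h).$$
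Hence (3) implies
$$\kappa N(h)D(h)\le\frac{N(h)}kD(h)+(1+\bar D_{N+1})D(h)+N(h)(1+K_{j-1}).$$
Under the premise of (4), the first two terms on the right sum to at most $3\kappa N(h)D(h)/4$. So $D(h)\le K_j$, and (4) follows by induction on $j$.

Because $D\le1/\eta$, the premise of (4) holds for all large $N$. Downward induction then gives $\bar D_N\le K_k$ for every $N\ge N_0=\lceil4(1+K_k)/\kappa\rceil$. Within $N_0$ periods the market either clears or reaches age $N_0$, so $D\le N_0+K_k$ at every history. By (2), the price bound holds with $C=W(1+N_0+K_k)$. It implies the upper bound on profit, and $S_0\ge0$ gives the lower bound. ∎

The proof uses stationarity only to ensure that the seller's continuation profit after a clearing is independent of history. It bounds all stationary equilibria, but does not show that one exists.

## 4 Equilibrium Construction with Continuous Demand

**Assumption 2** (Regular Continuous Demand).

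1. $F$ is continuous, with $F(1)=0$, and strictly increasing on $[1,1+W]$;
2. there is an $L<\infty$ such that $F(v)\ge(v-1)/L$ on $[1,1+W]$; and
3. $\max_p\,p(1-F(p))>1$.

The first two parts hold whenever $F$ has a density bounded away from zero on its support. The third says that the seller has market power to lose.

**Theorem 2** (Existence and Failure of the Conjecture). *Under Assumption 2, there are positive constants $\gamma$ and $\bar x$ and an integer $T_0$, depending only on $F$, with the following property. For every $\delta$ and every integer $T$ with $T_0\le T\le\bar x/\eta$, there is a stationary equilibrium whose path is deterministic and, after an introductory phase, consists of price cycles of length $T$. On this path,*

1. *average profit is at least $1+\gamma\eta T$;*
2. *in each period of the first half of every cycle, the price is at least $1+\gamma\eta T$ and a mass of at least $\gamma$ buys; and*
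3. *no price exceeds $1+(W+1)\eta T$.*

Taking $T=\lfloor\bar x/\eta\rfloor$ keeps average profit and the cycles' peak prices above $1+\gamma\bar x/2$ for all $\delta$ near $1$. This refutes the Coase conjecture. Taking $T=T_0$ gives equilibria that satisfy it. In all of these equilibria, the seller conditions only on the stock and, off the path, on the previous price.

The rest of this section proves Theorem 2. Index consumers by their quantiles $q\in[0,1)$, and define on $[0,1]$
$$w(q)=F^{-1}(q)-1,\qquad H(q)=w(q)(1-q)-q.$$
Here $H(q)$ is the static profit from serving the quantiles above $q$, minus one. The function $w$ is continuous and strictly increasing, $w(q)\le Lq$, and $H$ is positive somewhere.

Consumers will use *cutoffs*: those at or above the cutoff quantile buy. We can then represent a stock by a nonincreasing, right-continuous step function $m:[0,1)\to\{1,2,\dots\}$ that counts the cohorts present at each quantile. Write
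$$|m|=\int_0^1m,\qquad m[q,q']=\int_q^{q'}m,\qquad m^q=m\cdot\mathbf 1_{[0,q)}.$$
The cutoff $q$ leaves the residual $m^q$, whose *top* is $q$. A residual $n$ is followed by the stock $n+1$.

The next lemma is the familiar representation of a durable's price as a sum of rents (see, e.g., Board, 2008). Let $c_0$ be the cutoff induced by the current premium $z$, and let $c_1,c_2,\dots$ be the later cutoffs.

**Lemma 2.** *A cutoff rule is optimal for consumers if, at every history and every premium,*
$$z=\eta\,\mathbb E\sum_{s\ge0}\delta^s\,w\big(\min\{c_0,\dots,c_s\}\big). \tag{5}$$
*For premiums that the seller's strategy does not prescribe, $z$ may be lower if $c_0=0$ and higher if $c_0=1$.*

Let $r$ be the largest number in $(0,1]$ such that
$$w(q)(r-q)\le q\quad\text{for all }q\in[0,r]. \tag{6}$$
It exists because $\min\{1,1/L\}$ satisfies (6), and $r<1$ because $H$ is positive somewhere. If $H\le0$ on $[0,r]$, then (6) would continue to hold with $r+\epsilon$ in place of $r$ for small $\epsilon>0$. So we can fix $\bar c<r$ with $\bar H=H(\bar c)>0$. We also fix $\underline c\in(0,\bar c)$ with $H(\underline c)\le\bar H/4$.

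The construction has four steps. The first takes the clearing value $A$ as given and finds default behavior at every stock. The second builds price paths that the seller prefers to the default. The third reconciles the two, and the fourth assembles the strategies.

**Step 1: Default play.** Treat clearing as a terminal action worth $A$. For each residual $n$, we seek an excess value $A+\eta V(n)$ at the stock $n+1$ and a set $\eta Z(n)$ of optimal premiums there. Given these, define
$$P(n)=w(\operatorname{top}n)+\delta\max Z(n)$$
and
$$G(m,q)=P(m^q)\,m[q,1]-|m^q|-A+\delta V(m^q).$$
The highest premium consistent with leaving $n$ is $\eta P(n)$. By (1), moving from $m$ to $m^q$ at the premium $\eta P(m^q)$ is worth $A+\eta G(m,q)$.

**Lemma 3.** *There is an $A_0>W$, depending only on $F$, such that for every $\delta$ and every $A\ge A_0$ there are numbers $V(n)\ge0$ and nonempty compact sets $Z(n)\subset[0,\infty)$ with the following properties.*

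*(a) $V(n)=\max\{0,\max_{0<q\le1}G(n+1,q)\}$. Call $q>0$* optimal *for $n$ if $G(n+1,q)=V(n)$. Every optimal cutoff lies below the top of $n$. The set $Z(n)$ consists of $P((n+1)^q)$ for all optimal $q$, together with $0$ if $V(n)=0$.*

*(b) If $\operatorname{top}n\le r$, then $V(n)=0$ and $Z(n)=\{0\}$.*

*(c) For every stock $m$, the correspondence $q\mapsto Z(m^q)$ has a closed graph, and $\max Z(m^q)\le\min Z(m^{q'})$ whenever $q<q'$.*

*(d) The sets $Z(n)$ are uniformly bounded, and $V(n)$ is at most a constant times $|n|$.*

Without entry, a seller can imitate her future self and so never gains from delay. Entry breaks this argument, because tomorrow's stock differs from today's. The proof restores it approximately, using the fact that a large $A$ makes delay costly relative to the effect of one cohort.

The *default response* to the premium $z$ at the stock $m$ is the cutoff $0$ if $z\le0$ and the cutoff $1$ if $z>\eta P(m)$. Otherwise it is the $q$ that satisfies
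$$z/\eta\in w(q)+\delta\operatorname{conv}Z(m^q).$$
By (c), this $q$ exists and is unique.

After a default response leaves a nonempty residual $n$, the seller's *default action* mixes between $\eta\min Z(n)$ and $\eta\max Z(n)$ so that her next premium $z'$ satisfies
$$z=\eta\,w(\operatorname{top}n)+\delta\,\mathbb Ez'. \tag{7}$$
If $z>\eta P(m)$, she posts $\eta\max Z(n)$.

**Step 2: Plans.** Set $\bar x=\min\{1/4,\bar H/32\}$, and let $T_0$ be the least integer that is at least $3$ and at least $32\max\{A_0,10\}/\bar H$. Fix $\delta$ and $T$ as in the theorem. Let $J$ be the least integer with $\delta^J\le1/2$, and set
$$b=\frac{\sum_{i=1}^T\delta^{i-1}(1-\delta^{T-i})}{1-\delta^T},\qquad A=\tfrac12\delta^Jb\bar H.$$
Since $\delta^T\ge1-\eta T\ge3/4$, the $i$th term of the sum is at least $3\eta(T-i)/4$. Hence $T/4\le b\le T$. Also $\delta^J\ge1/4$, so
$$A\ge\bar HT/32\ge\max\{A_0,\,10,\,\eta T^2\}. \tag{8}$$
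We apply Step 1 with this $A$.

A *plan* starts at date $1$ from a stock $m$ that is bounded pointwise by some $N$. It has two parameters, $c\in[\underline c,\bar c]$ and a positive $\theta<\min\{\underline c,\,r-\bar c,\,\eta/L\}$. Its *sale dates* are $1,2,\dots,J$ and then $J+T,J+2T,\dots$. Its cutoffs $c_t$ are as follows.

- On a sale date $t$, the cutoff is a *marker* $e_t$. The markers strictly decrease and satisfy $0<e_t\le\theta/(N+t)$.
- On the $i$th date after the latest sale, for $1\le i<T$, the cutoff is $c+\theta i/T$.

The plan's premiums are defined by (5). If $t'$ is the first sale date after $t$, they satisfy
$$z_t=w(c_t)\big(1-\delta^{t'-t}\big)+\delta^{t'-t}z_{t'}. \tag{9}$$
On a sale date, $z_t$ depends only on the markers and $0<z_t\le w(e_t)$.

**Lemma 4.** *Given $N$, the following holds for all sufficiently small $\theta$. For any markers, any stock $m\le N$, and any $S^*\in[A,A/\delta]$, there is a $c\in[\underline c,\bar c]$ for which the plan gives the seller the excess value $S^*$ at date $1$ and at least $A$ at every later date.*

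A *plan residual* is a residual left at some date of a plan. Each plan residual $\sigma$ has its top below $r$. Let $h(\sigma)$ be the height of its last step. Then
$$w(\operatorname{top}\sigma)\,h(\sigma)<A. \tag{10}$$
On a sale date, the left side is at most $Le_t(N+t)\le L\theta<1$. On other dates the cutoff exceeds the previous one, so $h(\sigma)=1$ and the left side is at most $W$.

**Step 3: Guards.** Let the *first plan* start from the stock $1$, with $S^*=A/\delta$.

One difficulty remains. By Lemma 3(b), a plan residual $\sigma$ is the default response to the single premium $\eta w(\operatorname{top}\sigma)$ at every stock of which it is a truncation. That response presumes a clearing next period, whereas the seller will follow the plan. Consumers therefore need another response to this premium.

We supply one with a nearby residual $g$, the *guard* of $\sigma$, which has a plan of its own.

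1. Take $N=\sigma(0)+1$ and a $\theta<(\operatorname{top}\sigma)/2$ that is small enough for Lemma 4. Choose the markers. They determine the plan's first premium $z_1>0$.
2. Choose $q_g\in\big((\operatorname{top}\sigma)/2,\operatorname{top}\sigma\big)$ inside the last step of $\sigma$ such that
$$\eta\big(w(\operatorname{top}\sigma)-w(q_g)\big)\le\delta z_1, \tag{11}$$
and let $g=\sigma^{q_g}$.
3. Choose $c$ so that the plan from the stock $g+1$ is worth exactly $A$.

At $g+1$ the seller is then indifferent between this plan and clearing. Her value there equals the default value, so guards leave Step 1 intact.

The new plan's residuals need guards too. We process plan residuals one at a time, in an order that eventually reaches each of them. At any stage, the residuals already created have countably many points of discontinuity. We choose the new markers outside this set, and $q_g$ outside both this set and the new markers.

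All plan residuals and guards are then distinct. Each residual of the new plan jumps at a new marker, and the new guard jumps at $q_g$. The residuals of a single plan differ in their values at $0$.

**Step 4: Strategies.** At the stock $m$ and premium $z$, consumers use the first of the following rules that applies.

- If $m$ is the stock at date $t$ of a plan and $z$ is that plan's premium $z_t$, the cutoff is $c_t$.
- If the default response would leave a plan residual, the cutoff is the top of that residual's guard.
- Otherwise, the cutoff is the default response.

This depends only on $m$ and $z$. The seller's action depends on the last residual $n$.

- If $n=0$, she starts the first plan. If $n$ is a plan residual, she continues that plan.
- If $n$ is the guard $g$ of $\sigma$, the last premium $z$ was either $\eta w(q_g)$ or $\eta w(\operatorname{top}\sigma)$. She starts the guard's plan with probability $(z-\eta w(q_g))/(\delta z_1)$, which lies in $[0,1]$ by (11). Otherwise she clears at a zero premium.
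- At any other $n$, she takes the default action.

**The seller's incentives.** Suppose that a cutoff $q$ leaves a plan residual $\sigma$ or its guard. Because stocks are nonincreasing, it sells a mass of at most $h(\sigma)$. By (10) and Lemma 3(b), $G(m,q)<0$. So optimal default cutoffs never lead to plan residuals or guards.

Consumers' first rule applies only to positive premiums at stocks where, by Lemma 3(b), the default action is to clear. Default actions therefore meet default responses. It follows that the seller's excess value after the residual $n$ is:

- $A/\delta$ if $n=0$, so that clearing is indeed worth $A$;
- at least $A$ if $n$ is a plan residual, by Lemma 4; and
- $A+\eta V(n)$ otherwise, including at guards, where it equals $A$.

In every case it is at least $A+\eta V(n)$.

Now consider posting any other premium once. A nonpositive premium yields at most $A$. A premium that meets a default response $q>0$ yields at most $A+\eta G(n+1,q)\le A+\eta V(n)$. A premium that falls under consumers' second rule yields at most
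$$\eta w(\operatorname{top}\sigma)h(\sigma)+\delta A<A$$
by (10). No one-shot deviation is profitable. Values and flows grow at most linearly with the stock, and the stock grows at most linearly with time, so the seller's strategy is optimal.

**Consumers' incentives.** Plan premiums satisfy (5) by definition, and so does clearing at a zero premium. Every other premium in $(0,\eta P(m)]$ satisfies (7), and the next cutoff does not exceed the current one. At guards, this is because $e_1<q_g$. Elsewhere it follows from Lemma 3(a).

For these premiums, the difference between the two sides of (5) therefore equals $\delta$ times its expected value next period. The difference is bounded and vanishes at plan premiums and clearings, so it is zero. The remaining premiums are the exceptions that Lemma 2 allows. The strategies thus form a stationary equilibrium.

**Prices and profit.** The equilibrium path is the first plan, and its cycles begin at date $J+1$. By (8), average profit is
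$$1+\eta A/\delta\ge1+\bar H\eta T/32.$$
On the $i$th date of a cycle with $i\le T/2$, equation (9) gives a premium of at least
$$w(\underline c)(1-\delta^{T-i})\ge\tfrac38w(\underline c)\eta T,$$
and a mass of at least $1-r$ buys. Every premium is at most $W\eta T+L\theta\le(W+1)\eta T$. Theorem 2 follows with $\gamma=\min\{\bar H/32,\ 3w(\underline c)/8,\ 1-r\}$. ∎

## 5 Conclusion

Sobel's theorem extends to any finite number of valuations but not to a continuum. Any continuous demand curve can be approximated by step functions, so the predictions of stationarity depend on whether the valuation grid or the period length shrinks first. With entry, the consumers left behind record the seller's past prices. Unless she is eventually forced to serve all of them, that record can support a reputation.

Two questions remain open. We have not shown that stationary equilibria exist for all finite distributions with three or more valuations. Nor have we found the highest profit that stationary equilibria attain under continuous demand, since Theorem 2 gives only a lower bound.

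## Appendix: Proofs of the Lemmas

**Proof of Lemma 1.** Let $\underline p$ be the infimum, over all histories, of the support of the seller's price. Suppose that $\underline p<1$. A consumer who waits gets at most $\delta(v-\underline p)$, so everyone buys at any price below $\hat p=\eta+\delta\underline p$. All such prices lead to the same stock and the same continuation profit. None of them is optimal, because each can be raised. Hence $\underline p\ge\hat p>\underline p$, a contradiction.

So $\underline p\ge1$. At the price $1$, consumers with $v>1$ strictly prefer to buy, and those with $v=1$ buy by Definition 1. The latter would lose from buying at a higher price. ∎

**Proof of Lemma 2.** Consider a consumer with valuation $1+x$. Let $M_s=w(\min\{c_0,\dots,c_s\})$ and $M_s'=w(\min\{c_1,\dots,c_s\})\ge M_s$, and define
$$u=\eta\,\mathbb E\sum_{s\ge0}\delta^s(x-M_s)^+,\qquad u'=\eta\,\mathbb E\sum_{s\ge1}\delta^s(x-M_s')^+.$$
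Then $u'$ is the discounted expectation of next period's $u$.

Suppose that (5) holds. If $x\ge w(c_0)$, then $u=x-z\ge u'$. If $x<w(c_0)$, then $u=u'\ge x-z$. So the bounded function $u$ solves the consumer's Bellman equation under the seller's strategy, and the cutoff rule attains the maximum. The two exceptions only strengthen the preference for the prescribed action. ∎

**Proof of Lemma 3.** Write $\|n\|=A+|n|$. Because stocks are nonincreasing,
$$\|m^q\|\ge r\|m\|\quad\text{for }q\ge r. \tag{12}$$
Define
$$p_j=(j+1)W,\qquad\beta_j=\frac1{8(p_j+1)},\qquad r_0=r,\qquad r_{j+1}=\min\{1,\,r_j+r\beta_{j+1}\}.$$
Since $\sum_j\beta_j=\infty$, the levels $r_j$ reach $1$ after finitely many steps. Let $\mathcal N_j$ be the set of residuals whose top is at most $r_j$.

We construct $V$ and $Z$ on $\mathcal N_j$ by induction, for all $A$ above a bound that depends only on $j$ and $F$, so that (b) and the following hold.

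(I) For $n\in\mathcal N_j$, property (a) holds with $q$ restricted to $(0,r_j]$, and $P(n)\le p_j$. Every optimal $q$ satisfies $n[q,r_j]\ge\beta_j\|n\|/2$.

(II) For every stock $m$ and for $q\in[0,r_j]$, $V(m^q)$ is a continuous convex function of $|m^q|$. Each element of $Z(m^q)$ is a subgradient of this function at $|m^q|$, and $q\mapsto Z(m^q)$ has a closed graph.

(III) For every $\epsilon>0$ there is a $\rho>0$, depending only on $\epsilon$, $j$, and $F$, such that
$$A\ge1/\rho,\quad n,n'\in\mathcal N_j,\quad\int|n-n'|\le\rho\|n\|\quad\Longrightarrow\quad|V(n)-V(n')|\le\epsilon\|n\|.$$

At the last level, (I) and (II) give (a), (c), and (d).

*The base level.* Set $V=0$ and $Z=\{0\}$ on $\mathcal N_0$. For $n\in\mathcal N_0$ and $q\le r$, monotonicity of $n$ and (6) give
$$G(n+1,q)\le n(q)\big[w(q)(r-q)-q\big]+W-A<0$$
if $A>W$. No cutoff is optimal, and (I)–(III) hold.

Now suppose that they hold at level $j$ and that $r_j<1$. For any stock $m$, define
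$$U(m)=\max\Big\{0,\ \max_{0<q\le r_j}G(m,q)\Big\}.$$
The maximum exists because $G(m,\cdot)$ is upper semicontinuous by (II) and tends to $-A$ at $0$.

*Approximate imitation.* We first show that for every $\epsilon\in(0,1]$ there is a $\rho>0$ with the following property. If $A\ge1/\rho$, the stocks $m$ and $m'$ satisfy $\int|m-m'|\le\rho\|m\|$, and $q\in(0,r_j]$, then
$$m[q,r_j]\ge\epsilon\|m\|\quad\Longrightarrow\quad G(m,q)\le U(m')+\epsilon\|m\|. \tag{13}$$

Let $\alpha=\epsilon/(3p_j+5)$, and choose $q'\in(q,r_j]$ with $m[q,q']=\alpha\|m\|$. For small enough $\rho\le\alpha^2$,
$$|V(m^y)-V(m'^{\,y})|\le\alpha^2\|m\|\quad\text{for }y\in\{q,q'\}.$$
This follows from (III) and (12) if $y>r$, and both values are zero if $y\le r$.

Let $\zeta=\max Z(m^q)$ and $\zeta'=\max Z(m'^{\,q'})\le p_j$. The subgradient inequalities in (II) give
$$\begin{aligned}\zeta\alpha\|m\|&\le V(m^{q'})-V(m^q)\\&\le V(m'^{\,q'})-V(m'^{\,q})+2\alpha^2\|m\|\\&\le\zeta'(\alpha+\alpha^2)\|m\|+2\alpha^2\|m\|.\end{aligned}$$
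Hence $\zeta\le\zeta'+(p_j+2)\alpha$. Since $w(q)\le w(q')$, we obtain $P(m^q)\le P(m'^{\,q'})+(p_j+2)\alpha$. We also have
$$\begin{aligned}m[q,1]&\le m'[q',1]+2\alpha\|m\|,\\|m'^{\,q'}|&\le|m^q|+2\alpha\|m\|,\\V(m^q)&\le V(m^{q'})\le V(m'^{\,q'})+\alpha\|m\|.\end{aligned}$$
Together with $m[q,1]\le\|m\|$, these yield $G(m,q)\le G(m',q')+(3p_j+5)\alpha\|m\|$. This proves (13).

*The extension.* For $n\in\mathcal N_{j+1}$, set $V(n)=U(n+1)$, and define $Z(n)$ as in (a) using cutoffs in $(0,r_j]$. By (I), this agrees with the earlier definition on $\mathcal N_j$. It gives $P\le W+p_j=p_{j+1}$ on $\mathcal N_{j+1}$.

*Property (I).* Write $\beta=\beta_{j+1}$ and take $A\ge2/\beta$. Let $n\in\mathcal N_{j+1}$ and $m=n+1$. Call a cutoff $q\in(0,r_{j+1}]$ *short* if $q>r_j$ or $m[q,r_j]<\beta\|m\|$. We have
$$m[r_j,r_{j+1}]\le r\beta\,m(r_j)\le\beta\|m\|\quad\text{and}\quad m[r_{j+1},1]\le1.$$
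A short cutoff therefore sells at most $3\beta\|m\|$, and
$$G(m,q)\le(p_{j+1}+1)\,m[q,1]-\|m\|+V(m^q)\le V(m^q)-\tfrac58\|m\|. \tag{14}$$

Call a residual $n'\in\mathcal N_{j+1}$ *decisive* if each of its optimal cutoffs $\tilde q\le r_j$ satisfies $n'[\tilde q,r_j]\ge\beta\|n'\|/2$. We claim that if $m^q$ is decisive, then
$$V(m^q)\le V(n)+\tfrac12\|m\|. \tag{15}$$

This is immediate if $V(m^q)=0$. Otherwise $q>r$, and $m^q$ has an optimal cutoff $\tilde q<q$. By (12),
$$(m+1)[\tilde q,r_j]\ge\beta r\|m\|/2\ge\beta r\|m+1\|/4.$$
The cutoff $\tilde q$ leaves the same residual from $m^q+1$ as from $m+1$, and it sells at least as much from the latter. Apply (13) to the stocks $m+1$ and $m$ with $\epsilon=\beta r/4$. This is permitted for large $A$, because the two stocks are at distance $1$. We get
$$V(m^q)=G(m^q+1,\tilde q)\le G(m+1,\tilde q)\le U(m)+\epsilon\|m+1\|,$$
which implies (15).

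By (14) and (15), $G(m,q)<V(n)$ whenever $q$ is short and $m^q$ is decisive. All residuals in $\mathcal N_j$ are decisive by (I), so no short cutoff $q\le r_j$ is optimal. Every optimal $q\le r_j$ thus satisfies
$$(n+1)[q,r_j]\ge\beta\|n+1\|,\quad\text{and so}\quad n[q,r_j]\ge\beta\|n\|/2. \tag{16}$$
Hence every residual in $\mathcal N_{j+1}$ is decisive. Applying (14) and (15) again shows that $G(m,q)<V(n)$ for all $q\in(r_j,r_{j+1}]$. This proves (I) at level $j+1$.

*Property (II).* Fix a stock $m$, and let $y\in[r_j,r_{j+1}]$ and $q\in(0,r_j]$. Then $(m^y+1)^q=(m+1)^q$. So $G(m^y+1,q)$ is affine in $|m^y|$, with slope $P((m+1)^q)$.

On this range, $V(m^y)$ is therefore the upper envelope of zero and a fixed family of affine functions with bounded slopes. It is continuous and convex in $|m^y|$, and $Z(m^y)$ consists of the slopes that attain the envelope. At $y=r_j$, the elements of $Z(m^{r_j})$ are subgradients of both this piece and the previous one. Convexity and the subgradient property thus extend to $[0,r_{j+1}]$.

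For the closed graph, take $y_i\to y$ in $[r_j,r_{j+1}]$ and $\zeta_i\in Z(m^{y_i})$ with $\zeta_i\to\zeta$. If $\zeta_i=0$ infinitely often, then $V(m^y)=0$ and $\zeta=0\in Z(m^y)$. Otherwise, pass to a subsequence with $\zeta_i=P((m+1)^{q_i})$ for optimal cutoffs $q_i\to q$.

We have $q>0$, because $G(m^{y_i}+1,\cdot)$ is negative on a fixed neighborhood of $0$. Upper semicontinuity gives $\zeta\le P((m+1)^q)$. Sales at $q$ are positive and $V$ is continuous along truncations, so a strict inequality would imply $G(m^y+1,q)>V(m^y)$, which is impossible. Hence equality holds, $q$ is optimal, and $\zeta\in Z(m^y)$.

*Property (III).* Let $\epsilon\le\beta$, and let $n,n'\in\mathcal N_{j+1}$ satisfy $\int|n-n'|\le\rho\|n\|$ with $\rho$ small and $A\ge1/\rho$. If $V(n)>0$, then (16) lets us apply (13) to an optimal cutoff for $n$. This gives
$$V(n)\le V(n')+\epsilon\|n+1\|\le V(n')+2\epsilon\|n\|,$$
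and the bound is trivial if $V(n)=0$. For $\rho\le1/2$, the sizes $\|n\|$ and $\|n'\|$ are within a factor of two, so the same argument applies with $n$ and $n'$ exchanged. Since $\epsilon$ is arbitrary, (III) holds at level $j+1$.

Each of the finitely many levels imposes finitely many lower bounds on $A$, none of which depends on $\delta$. Take $A_0$ above all of them. ∎

**Proof of Lemma 4.** We compare the plan with an *ideal plan* in which $\theta$ and the markers are zero. The ideal flow is zero on sale dates. On the $i$th date of a cycle, for $1\le i<T$, it is
$$w(c)(1-c)(1-\delta^{T-i})-\eta ic.$$

In the actual plan, the stock at date $t$ is at most $N+t$ pointwise. On a sale date, premium revenue is therefore at most $L\theta$ and the residual has mass at most $\theta$. On the $i$th date of a cycle:

- sales are within $\theta$ of $1-c$;
- the residual's mass is within $T\theta$ of $ic$; and
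- by (9), the premium is within $w(c+\theta)-w(c)+L\theta$ of its ideal value.

Since $w$ is uniformly continuous, for small $\theta$ every flow is within $\eta$ of the ideal flow. This holds uniformly in the date, the markers, $m$, and $c$. Every continuation value is then within $1$ of its ideal counterpart.

Let $B_i$ be the ideal value after $i$ dates of a cycle, for $0\le i<T$. Charging each cohort for its own waiting consumers gives
$$B_i=H(c)\sum_{y=i+1}^T\delta^{y-i-1}(1-\delta^{T-y})-ic\,(1-\delta^{T-1-i})+\delta^{T-i}B_0. \tag{17}$$
In particular, $B_0=bH(c)$, and the ideal value at date $1$ is $\delta^JB_0=2AH(c)/\bar H$.

The actual value at date $1$ is continuous in $c$. It is at most $A/2+1<A$ at $\underline c$ and at least $2A-1>A/\delta$ at $\bar c$. So it equals $S^*$ for some $c$. For this $c$, we have $\delta^JB_0\ge A-1$. Hence $B_0\ge2(A-1)$ and $H(c)>0$.

On dates $1,\dots,J$, the flow is at most $\eta$. If the value at such a date is at least $A$, the next value is at least $(A-\eta)/\delta\ge A$. On every later date, (17) and (8) show that the value is at least
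$$\delta^TB_0-\frac{\eta T^2}4-1\ge\frac32(A-1)-\frac A4-1\ge A,$$
where the last inequality uses $A\ge10$. ∎
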